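# An elementary proof of existence and non-existence for singular Toda systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the existence theorem of Hyder, Wei and Yang for Toda systems with several singular sources. The proof treats all simple Lie algebras at once, and its main tools are Jensen's inequality and the Arzelà–Ascoli theorem. We also prove their non-existence theorem in a stronger form: any three singular points suffice, in every rank at least two. Neither proof uses blow-up analysis, Pohozaev identities, degree theory or Moser–Trudinger inequalities.

## 1. Introduction

Let $A=(a_{ij})$ be the Cartan matrix of a simple Lie algebra of rank $n$, with inverse $(a^{ij})$. For existence we use only the following standard properties:

$$
a_{ii}=2,\qquad a_{ij}\le 0\ \ (i\ne j),\qquad (d_ia_{ij})\text{ is symmetric positive definite for some }d_i>0. \tag{1}
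$$

Let $p_1,\dots,p_m\in\mathbb R^2$ be distinct, and let $\beta_{i,\ell}\in[0,1)$. Put

$$
K_i(z)=\prod_{\ell=1}^m|z-p_\ell|^{-2\beta_{i,\ell}},\qquad 
\beta_i=2-\sum_{\ell=1}^m\beta_{i,\ell},\qquad 
\rho_i=\sum_{j=1}^n a^{ij}\beta_j .
$$

We seek continuous functions $u_1,\dots,u_n$ on $\mathbb R^2$ such that

$$
-\Delta u_i=\sum_{j=1}^n a_{ij}K_je^{2u_j}\ \text{ in }\mathcal D'(\mathbb R^2),\qquad 
u_i(z)=-\beta_i\log|z|+O(1)\ \text{ as }|z|\to\infty. \tag{P}
$$

Equivalently, $w_i=u_i-\sum_\ell\beta_{i,\ell}\log|z-p_\ell|$ solves the singular Toda system

$$
-\Delta w_i=\sum_j a_{ij}e^{2w_j}+2\pi\sum_\ell\beta_{i,\ell}\delta_{p_\ell},
$$

with $w_i=-2\log|z|+O(1)$ at infinity.

**Theorem A.** *Suppose that*

$$
\rho_i<1-\beta_{i,\ell}\qquad\text{for all } i,\ell. \tag{2}
$$

*Then (P) has a solution if and only if $\rho_i>0$ for all $i$.*

This is the main theorem of Hyder, Wei and Yang [HWY, Theorem 1.1], and (2) is their hypothesis (1.11), rearranged. The condition $\rho_i>0$ is omitted from their statement but is assumed in their proof [HWY, (2.2)]. It cannot be dropped, because every solution has $\int K_ie^{2u_i}=2\pi\rho_i$ (Lemma 3 below).

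**Theorem B.** *Let $n\ge2$ and $m\ge3$, and let $p_1,\dots,p_m$ be any distinct points. There are weights $\beta_{i,\ell}\in[0,1)$ with*

$$
\beta_i>0,\qquad \sum_{s\ne\ell}\beta_{i,s}>\max_j\beta_{j,\ell}\qquad\text{for all } i,\ell, \tag{3}
$$

*for which (P) has no solution.*

This implies [HWY, Theorem 1.2]. The examples there use other weights and $3n+1$ specially chosen points.

### Previous proofs

For $n=1$ and $m\geq3$ positive weights, condition (3) is sufficient for existence by Troyanov [T] and necessary by Luo and Tian [LT]. Hyder, Lin and Wei [HLW] treated $A_2$. We know of two proofs of Theorem A in general.

* The proof in [HWY] uses Leray–Schauder degree. Its a priori bound comes from blow-up analysis and local Pohozaev identities. These are imported from the literature and adapted to the different Lie types.
* Theorem A also follows from Battaglia's earlier coercivity theorem [B, Corollary 1.2], after passing to the sphere and symmetrizing $A$. That theorem extends work of Jost and Wang [JW] and of Battaglia and Malchiodi [BM1]. Its proof uses the singular scalar Moser–Trudinger inequality, a concentration–compactness theorem and Pohozaev identities.

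For nonsingular weights, Shafrir and Wolansky [SW] obtain Moser–Trudinger inequalities for systems by duality with logarithmic Hardy–Littlewood–Sobolev inequalities. There are also two recent parabolic approaches for smooth weights. The one in [LSW] relies on the inequality of [JW]. The one in [CLPZ], for nonnegative coupling matrices, relies on an inequality of Shafrir and Wolansky.

The non-existence proof in [HWY] starts from a result of [HLW] and proceeds by induction on the rank. It uses a blow-up analysis at each step and separate arguments for several Lie types.

### What is new

Our contributions are the two proofs and the stronger statement in Theorem B. For Theorem A we minimize a free energy $F$ over *continuous* densities.

1. One application of Jensen's inequality shows that $F$ bounds the potentials in the supremum norm, in the whole range (2).
2. The natural fixed point map $T$ decreases $F$.
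3. Applying $T$ twice to a minimizing sequence gives a minimizing sequence with a uniformly convergent subsequence. The limit is a fixed point.

No functional inequality is imported. The argument also needs no Sobolev spaces, weak compactness, duality theorem or elliptic estimates. Section 2 contains the whole existence proof.

The individual ideas have precedents. The free energy comes from the statistical mechanics of vortices [CLMP, Ki], and is used for systems in [SW]. Controlling energy by entropy through exponential integrability is the idea behind Berman's $\alpha$-invariant argument [Be]. The monotonicity under $T$ is the analogue of that of the Ricci iteration, due to Rubinstein [R] and Keller [Ke]; see also [BBEGZ, §6]. Non-existence for a weight close to its limiting value was found in related settings by Carlotto [C] and by Battaglia and Malchiodi [BM2], using blow-up analysis. We replace that analysis by a direct comparison of two masses.

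## 2. Existence

### Notation

Identify $\mathbb R^2\cup\{\infty\}$ with the unit sphere $S\subset\mathbb R^3$ by stereographic projection. For $x,y\in S$ with planar coordinates $z,w$, put

$$
D(x,y)=\frac{1-x\cdot y}{2}=\frac{|z-w|^2}{(1+|z|^2)(1+|w|^2)}\in[0,1],\qquad G=-\log D\ge0 .
$$

Let $d\sigma=\pi^{-1}(1+|z|^2)^{-2}dz$ be normalized area. By Archimedes' theorem on spherical caps, $D(x,\cdot)$ is uniformly distributed on $[0,1]$ under $\sigma$, for every $x$. Define

$$
d\nu_i=\prod_\ell D(\cdot,p_\ell)^{-\beta_{i,\ell}}\,d\sigma=\kappa_i\,K_i(z)\,(1+|z|^2)^{-\beta_i}\,dz, \tag{4}
$$

where $\kappa_i>0$ is a constant. Write $b_i=\max_\ell\beta_{i,\ell}$.

For $n$-tuples $f,g$ of bounded Borel functions on $S$, set

$$
G_if_i(x)=\int G(x,y)f_i(y)\,d\nu_i(y),\qquad V_i(f)=\sum_j a_{ij}\rho_j\,G_jf_j,
$$

$$
Q(f,g)=\sum_i d_i\rho_i\int f_i\,V_i(g)\,d\nu_i
=\sum_{i,j}d_ia_{ij}\rho_i\rho_j\iint G(x,y)f_i(x)g_j(y)\,d\nu_i(x)\,d\nu_j(y).
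$$

The bilinear form $Q$ is symmetric by (1). Part (a) of the next lemma shows that each $\nu_i$ is finite and that these integrals converge absolutely.

**Lemma 1.**

(a) *If $0<s<1-b_i$, then $\sup_x\int e^{sG(x,y)}\,d\nu_i(y)<\infty$.*

(b) *The family $\{G_i\varphi:|\varphi|\le1\}$ is uniformly bounded and equicontinuous on $S$.*

(c) *$Q(f,f)\ge0$ for all bounded $f$.*

*Proof.* (a) Since the $p_\ell$ are distinct, $d\nu_i/d\sigma\le C\sum_\ell D(\cdot,p_\ell)^{-b_i}$. Moreover,

$$
D(x,y)^{-s}D(y,p_\ell)^{-b_i}\le D(x,y)^{-s-b_i}+D(y,p_\ell)^{-s-b_i}.
$$

Each term on the right has $\sigma$-integral $\int_0^1t^{-s-b_i}\,dt<\infty$.

(b) Boundedness follows from (a). Let $G^N=\min(G,N)$, so that $0\le G-G^N\le s^{-1}e^{s(G-N)}$. By (a), for $|\varphi|\le1$,

$$
|G_i\varphi(x)-G_i\varphi(x')|\le\int|G^N(x,y)-G^N(x',y)|\,d\nu_i(y)+Ce^{-sN}.
$$

Choose $N$ large and use the uniform continuity of $G^N$ on $S\times S$.

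(c) For $y\ne\pm x$ we have

$$
G(x,y)=\log2+\sum_{k\ge1}\frac{(x\cdot y)^k}{k}.
$$

We may integrate term by term, since $\sum_{k\geq 1}|x\cdot y|^k/k\le G(x,y)+G(-x,y)$. For each $k\ge0$, the kernel $(x\cdot y)^k$ is a finite sum of kernels $\phi(x)\phi(y)$ with $\phi$ a monomial. Such a kernel contributes $\sum_{i,j}d_ia_{ij}\xi_i\xi_j\ge0$, where $\xi_i=\rho_i\int\phi f_i\,d\nu_i$. ∎

Let $\mathcal P$ be the set of $n$-tuples $f$ of strictly positive continuous functions on $S$ with $\int f_i\,d\nu_i=1$ for all $i$. Define $T:\mathcal P\to\mathcal P$ by

$$
(Tf)_i=\frac{e^{V_i(f)}}{\int e^{V_i(f)}\,d\nu_i}.
$$

**Lemma 2.** *If all $\rho_i>0$, a fixed point of $T$ gives a solution of (P).*

*Proof.* Let $Tf=f$. Since $\sum_ja_{ij}\rho_j=\beta_i$, we may define

$$
u_i=\tfrac12V_i(f)-\tfrac{\beta_i}{2}\log(1+|z|^2)+c_i
=\sum_ja_{ij}\rho_j\int\log\frac{\sqrt{1+|w|^2}}{|z-w|}\,f_j(w)\,d\nu_j(w)+c_i .
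$$

The first expression shows that $u_i$ is continuous and has the required behaviour at infinity. The second shows that $-\Delta u_i=2\pi\sum_ja_{ij}\rho_jf_j\nu_j$. By (4),

$$
K_ie^{2u_i}dz=\kappa_i^{-1}e^{2c_i}e^{V_i(f)}d\nu_i,
$$

which is a positive multiple of $f_i\,d\nu_i$. Choose $c_i$ so that this multiple is $2\pi\rho_i$. ∎

### Proof of existence in Theorem A

Assume $0<\rho_i<1-b_i$ for all $i$. On $\mathcal P$ define

$$
F(f)=\sum_i d_i\rho_i\,H_i(f_i)-\tfrac12Q(f,f),\qquad H_i(f_i)=\int f_i\log f_i\,d\nu_i .
$$

By Lemma 1(b), $F$ is continuous under uniform convergence.

**Step 1: $F$ bounds the potentials.** Let $0<s<1-b_i$. Jensen's inequality for the probability measure $f_i\nu_i$ gives

$$
s\,G_if_i(x)-H_i(f_i)=\int\log\Big(\frac{e^{sG(x,\cdot)}}{f_i}\Big)f_i\,d\nu_i\le\log\int e^{sG(x,\cdot)}\,d\nu_i .
$$

By Lemma 1(a), it follows that

$$
s\,\|G_if_i\|_\infty\le H_i(f_i)+C(s,\nu_i). \tag{5}
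$$

The terms of $Q(f,f)$ with $i\neq j$ are nonpositive, because $G\ge0$ and $a_{ij}\le0$. Hence $\frac12Q(f,f)\le\sum_id_i\rho_i^2\|G_if_i\|_\infty$. Choose $s_i$ with $\rho_i<s_i<1-b_i$. Then (5) gives

$$
F(f)\ge\sum_i d_i\rho_i(s_i-\rho_i)\,\|G_if_i\|_\infty-C. \tag{6}
$$

**Step 2: $T$ decreases $F$.** Let $g=Tf$. The function $\log g_i-V_i(f)$ is constant, and $\int(f_i-g_i)\,d\nu_i=0$. Therefore

$$
H_i(f_i)-H_i(g_i)=\int f_i\log\frac{f_i}{g_i}\,d\nu_i+\int(f_i-g_i)V_i(f)\,d\nu_i .
$$

Multiply by $d_i\rho_i$ and sum over $i$. Since

$$
Q(f-g,f)-\tfrac12Q(f,f)+\tfrac12Q(g,g)=\tfrac12Q(f-g,f-g),
$$

we obtain

$$
F(f)-F(g)=\sum_id_i\rho_i\int f_i\log\frac{f_i}{g_i}\,d\nu_i+\tfrac12Q(f-g,f-g).
$$

By Jensen's inequality, each integral is nonnegative and vanishes only if $f_i=g_i$. The last term is nonnegative by Lemma 1(c). Thus

$$
F(Tf)\le F(f),\quad\text{with equality only if }Tf=f. \tag{7}
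$$

**Step 3: $F$ has a minimizer.** By (6), $\inf_{\mathcal P}F$ is finite. Let $f^k$ be a minimizing sequence.

By (6) again, the functions $V_i(f^k)$ are uniformly bounded, and hence so are the functions $(Tf^k)_i$. By Lemma 1(b) and the Arzelà–Ascoli theorem, the functions $V_i(Tf^k)$ converge uniformly along a subsequence, for every $i$. Exponentiating and normalizing, we find that $T^2f^k$ converges uniformly to some $f\in\mathcal P$. By (7),

$$
F(f)=\lim F(T^2f^k)\le\lim F(f^k)=\inf_{\mathcal P}F .
$$

So $f$ is a minimizer, and (7) forces $Tf=f$. Lemma 2 gives a solution of (P). ∎

## 3. Necessity of $\rho_i>0$

The following converse of Lemma 2 completes the proof of Theorem A. It does not assume (2).

**Lemma 3.** *If $u$ solves (P), then $2\pi\rho_i=\int K_ie^{2u_i}\,dz>0$ for all $i$, and $T$ has a fixed point.*

*Proof.* The function $v_i=2u_i+\beta_i\log(1+|z|^2)$ is bounded. By (4) we can write

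$$
K_ie^{2u_i}dz=\kappa_i^{-1}e^{v_i}d\nu_i=2\pi M_if_i\,d\nu_i,
$$

where $M_i>0$, $f_i$ is bounded, and $\int f_i\,d\nu_i=1$. By the computation in Lemma 2, the function

$$
v_i-\sum_ja_{ij}M_j\,G_jf_j+\Big(\sum_ja_{ij}M_j-\beta_i\Big)\log(1+|z|^2)
$$

is harmonic on $\mathbb R^2$. Its first two terms are bounded, so it is bounded above or below. By Liouville's theorem it is constant.

The coefficient of the logarithm must then vanish for every $i$, so $M=\rho$. Consequently $v_i-V_i(f)$ is constant. Thus $f$ extends to an element of $\mathcal P$ with $Tf=f$. ∎

## 4. Non-existence: proof of Theorem B

Fix $\eta\in(0,\frac12]$ such that $\eta\sum_j|a^{ij}|\le\frac18$ for all $i$. For $0<\varepsilon\le\eta/8$, take

$$
(\beta_{1,1},\beta_{1,2},\beta_{1,3})=\big(1-\varepsilon,\tfrac12,\tfrac12\big),\qquad 
\beta_{i,1}=\beta_{i,2}=\beta_{i,3}=\frac{2-\eta}{3}\quad(i\ge2),
$$

and $\beta_{i,\ell}=0$ for $\ell>3$. Then $\beta_1=\varepsilon$ and $\beta_i=\eta$ for $i\ge2$, so all $\rho_i\le\frac18$. Every sum in (3) is at least $1$, so (3) holds.

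Suppose that (P) has a solution. By Lemma 3, all $\rho_i>0$ and there is $f\in\mathcal P$ with $Tf=f$. We show that this is impossible for small $\varepsilon$. Below, $C$ denotes constants that depend only on $A$, $\eta$ and the points.

The Dynkin diagram is connected, so $a_{1j}\le-1$ for some $j\ge2$. From $A\rho=\beta$ we get $\eta\le2\rho_j$ and $\varepsilon\le2\rho_1-\rho_j$. Hence $\theta:=2\rho_1$ satisfies

$$
\eta/2\le\theta\le1/4. \tag{8}
$$

**Step 1: the other components have bounded potentials.** Let $i\ge2$. We have $\nu_i\ge\sigma$ and $\int G(\cdot,y)\,d\sigma=1$. Jensen's inequality therefore gives

$$
\log\int e^{V_i(f)}d\nu_i\ge\int V_i(f)\,d\sigma=\beta_i>0 .
$$

So $\log f_i\le V_i(f)\le2\rho_iG_if_i$, and hence $H_i(f_i)\le\frac14\|G_if_i\|_\infty$. Apply (5) with $s=\frac13<1-b_i$. Since $\nu_i$ does not depend on $\varepsilon$, we get $\|G_if_i\|_\infty\le C$.

With $\lambda=\big(\int e^{V_1(f)}d\nu_1\big)^{-1}$, the equation $f_1=(Tf)_1$ now gives

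$$
C^{-1}\lambda e^{\theta G_1f_1}\le f_1\le\lambda e^{\theta G_1f_1}. \tag{9}
$$

**Step 2: the mass of discs and annuli around $p_1$.** Let $\mu=f_1\nu_1$, which is a probability measure. Put $t(x)=D(x,p_1)$ and $B_r=\{t\le r\}$. Then

$$
d\nu_1=t^{\varepsilon-1}h\,d\sigma,\qquad h=\big(D(\cdot,p_2)D(\cdot,p_3)\big)^{-1/2}\ge1 .
$$

For $0<r\le1$ define

$$
\Phi(r)=\lambda r^\varepsilon\exp\Big(-\theta\int\log\max\{r,t(y)\}\,d\mu(y)\Big).
$$

We claim that

$$
\Phi(r)\le C\varepsilon\,\mu(B_r),\qquad \mu(B_{2r}\setminus B_r)\le C\,\Phi(r). \tag{10}
$$

By definition,

$$
\lambda e^{\theta G_1f_1(x)}=r^{-\varepsilon}\Phi(r)\exp\Big(\theta\int\log R(x,y)\,d\mu(y)\Big),\qquad 
R(x,y)=\frac{\max\{r,t(y)\}}{D(x,y)} . \tag{11}
$$

The function $\sqrt D$ is half the Euclidean distance in $\mathbb R^3$. The triangle inequality therefore gives $D(x,y)\le2t(x)+2t(y)$ and $t(y)\le2t(x)+2D(x,y)$.

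For $x\in B_r$ it follows that $R\ge\frac14$. By (9) and (11),

$$
\mu(B_r)\ge C^{-1}r^{-\varepsilon}\Phi(r)\int_0^r\tau^{\varepsilon-1}d\tau=\frac{\Phi(r)}{C\varepsilon}.
$$

This is the first inequality in (10).

For $x\in B_{2r}\setminus B_r$ we have $R\le2+4r/D(x,y)$ and $t(x)^{\varepsilon-1}\le r^{\varepsilon-1}$. Using (9), (11), Jensen's inequality and $\theta\le\frac14$, we get

$$
\mu(B_{2r}\setminus B_r)\le\frac{\Phi(r)}{r}\,\sup_y\int_{B_{2r}}\Big(2+\frac{4r}{D(x,y)}\Big)^{1/4}h(x)\,d\sigma(x).
$$

Bound the integrand by means of $ab\le a^3+b^{3/2}$. Splitting into the sets $D\ge r$ and $D<r$ gives

$$
\int_{B_{2r}}\Big(2+\frac{4r}{D(x,y)}\Big)^{3/4}d\sigma(x)\le6\,\sigma(B_{2r})+6\int_0^r(r/\tau)^{3/4}d\tau\le36r .
$$

Also $\int_{B_{2r}}h^{3/2}d\sigma\le Cr$, because $h^{3/2}$ is integrable on $S$ and bounded near $p_1$. This proves the second inequality in (10).

**Step 3: comparison at the median radius.** Since $\mu$ is absolutely continuous, there is $r\in(0,1)$ with $\mu(B_r)=\frac12$. Let $k\geq0$ be an integer with $2^kr<1$. When $r$ is replaced by $2^kr$, the function $\log\max\{r,t(y)\}$ increases by $k\log2$ on $B_r$ and does not decrease elsewhere. By (8) and $\varepsilon\le\eta/8$,

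$$
\Phi(2^kr)\le2^{k(\varepsilon-\theta/2)}\Phi(r)\le2^{-k\eta/8}\Phi(r).
$$

Now (10) gives

$$
\frac12=\mu(S\setminus B_r)=\sum_{k\ge0,\ 2^kr<1}\mu(B_{2^{k+1}r}\setminus B_{2^kr})
\le C\,\Phi(r)\sum_{k\ge0}2^{-k\eta/8}\le C\varepsilon .
$$

This is false for small $\varepsilon$, which proves Theorem B. ∎
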